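\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathbb S^1}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\nA}{\nabla_{\mathbf A}}
\newcommand{\ir}[1]{\int_{\R^2}{#1}\,dx}
\newcommand{\is}[1]{\int_{\R}{#1}\,ds}
\newcommand{\iS}[1]{\int_{\Sc}{#1}\,d\sigma}
\newcommand{\iC}[1]{\iint_{\Cyl}{#1}\,ds\,d\sigma}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\title{An elementary proof of symmetry in two-dimensional inequalities\\
for Aharonov-Bohm magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the symmetry and symmetry breaking
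theorems of Bonheure, Dolbeault, Esteban, Laptev and Loss for the Hardy-Sobolev
and Keller-Lieb-Thirring inequalities with an Aharonov-Bohm field, with the same
thresholds. The original proof of symmetry rests on the rigidity theorem for the
Caffarelli-Kohn-Nirenberg inequalities. We replace that theorem by a direct
comparison of a function with its $\mathrm L^{1+p/2}$ means over circles. The
comparison uses the Cauchy-Schwarz inequality and one interpolation inequality
on the circle, which we deduce from Wirtinger's inequality. No flow,
rearrangement or partial differential equation is involved, and all optimal
functions in the symmetry range are identified.
\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

To show that the optimal functions of a rotation invariant inequality are not
radial, one good test function is enough. To show that they are radial, one has
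to rule out every competitor. The most direct way is to associate with each
function a radial one which does at least as well. When the weights work against
Schwarz symmetrization, it is not clear how to do this, and one usually turns to
the harder task of classifying the solutions of the Euler-Lagrange equation.

This is what happened for the Caffarelli-Kohn-Nirenberg inequalities. Symmetry
breaking was established in~\cite{CW,FS}. A combination of inequalities on the
line and on the sphere gave symmetry in a part of the remaining
range~\cite{DEL12}. The whole range was covered by J.~Dolbeault, M.J.~Esteban
and M.~Loss in~\cite{DEL16}. Their proof needs the existence of an optimal
function, a \emph{carr\'e du champ} computation suggested by a nonlinear flow,
and regularity and decay estimates which justify the integrations by parts. See
also~\cite{CP} for an approach by a $P$-function, under a restriction on the
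exponent. A second route goes through weighted rearrangements and the
isoperimetric problem with two power weights, which was solved in the plane by
I.~McGillivray~\cite{McG} and recently in higher dimensions by S.~Fan, G.-D.~Li
and J.~Zhang~\cite{FLZ}.

D.~Bonheure, J.~Dolbeault, M.J.~Esteban, A.~Laptev and M.~Loss obtained
in~\cite{BDELL} a non-perturbative symmetry result in the presence of a magnetic
field. They eliminate the phase as in~\cite{Rings}, apply an inequality of
P.~Exner, E.~Harrell and M.~Loss~\cite{EHL}, and conclude by
adapting~\cite{DEL16}. Their result has since been applied to spinors
in~\cite{DFW}. Our purpose is to prove it from scratch, in the direct way
described above.

\medskip Let $a\in\R$ and $p>2$. On $\R^2\setminus\{0\}$ we set
\[
\mathbf A(x)=\frac a{|x|^2}\,(x_2,-\,x_1)\,,\qquad
\nA\psi=\nabla\psi+i\,\mathbf A\,\psi\,,
\]
and we denote by $\mathcal H$ the space of complex valued functions such that
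$\psi/|x|$ and $\nabla\psi$ are square integrable. We are interested in the best
constant $\mu(\lambda)$ in the inequality
\begin{equation}\label{HS}
\ir{|\nA\psi|^2}+\lambda\ir{\frac{|\psi|^2}{|x|^2}}
\ge\mu(\lambda)\left(\ir{\frac{|\psi|^p}{|x|^2}}\right)^{2/p}
\quad\forall\,\psi\in\mathcal H\,,
\end{equation}
which is a nonlinear version of the Hardy inequality of A.~Laptev and
T.~Weidl~\cite{LW}.

Here is the idea of the proof. Let $m=p/2$, $\kappa=\lambda+a^2$ and
$s=-\log|x|$, and let $d\sigma=d\theta/(2\pi)$ be the uniform probability
measure on $\Sc$. With $u=|\psi|$, define a mean $v$ and a new variable $t$ by
\[
v=\left(\iS{u^{m+1}}\right)^{\frac1{m+1}}\,,\qquad
\frac{dt}{ds}=\frac1{v^{2m}}\iS{u^{2m}}\,.
\]
The change of variable is chosen so that
$\int v^p\,dt=\iint u^p\,ds\,d\sigma$. The exponent $m+1$ is chosen so that
$\int v_t^2\,dt\le\iint u_s^2\,ds\,d\sigma$, by the Cauchy-Schwarz inequality.
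What remains is the estimate
\[
\int v^2\,dt\le\iint\big(u^2+(m^2-1)\,u_\theta^2\big)\,ds\,d\sigma\,,
\]
and this turns out to hold on each circle separately (Lemma~\ref{Lem:Circle}).
Hence the radial function $v$ does at least as well as $u$ as soon as the
coefficient of $u_\theta^2$ in the energy is at least $(m^2-1)\,\kappa$. For
$a\in[0,1/2]$, the magnetic energy provides the coefficient $1-4\,a^2$, and we
obtain exactly the threshold of~\cite{BDELL}.

\medskip To state the results, we define for $a\in[0,1/2]$
\begin{align}
\lambda_\star&:=\frac{4\,(1-4\,a^2)}{p^2-4}-a^2\,,\label{lstar}\\
\lambda_\bullet&:=\frac{8\left(\sqrt{p^4-a^2\,(p-2)^2\,(p+2)\,(3\,p-2)}+2\right)
-4\,p\,(p+4)}{(p-2)^3\,(p+2)}-a^2\,,\label{lbullet}\\
h(\lambda)&:=\frac p2\,(2\pi)^{1-\frac2p}\,(\lambda+a^2)^{\frac12+\frac1p}
\left(\frac{2\,\sqrt\pi\;\Gamma\big(\frac p{p-2}\big)}
{(p-2)\,\Gamma\big(\frac p{p-2}+\frac12\big)}\right)^{1-\frac2p}\,,\label{h}
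\end{align}
and $\mu_\star:=h(\lambda_\star)$, $\mu_\bullet:=h(\lambda_\bullet)$. We have
$0<\mu_\star<\mu_\bullet$ if $0<a<1/2$, and $\mu_\star=\mu_\bullet=0$ if
$a=1/2$: see Appendix~\ref{App:bullet}. For a real potential $\phi$ and
$q\in(1,\infty)$, let
\[
\tn\phi_q:=\left(\ir{|\phi|^q\,|x|^{2(q-1)}}\right)^{1/q}\,,\qquad
\lambda_1(-\Delta_{\mathbf A}-\phi):=\inf_{\psi\in\mathcal H\setminus\{0\}}
\frac{\ir{\big(|\nA\psi|^2-\phi\,|\psi|^2\big)}}{\ir{|x|^{-2}\,|\psi|^2}}\,.
\]

\begin{theorem}[Magnetic Keller-Lieb-Thirring estimate]\label{Thm:KLT}
Let $a\in\R$, $q\in(1,\infty)$ and $p=2\,q/(q-1)$. There is a continuous, convex
and increasing function $\mu\mapsto\lambda(\mu)$ on $[0,\infty)$, with
$\lambda(0)=-\min_{k\in\Z}(a-k)^2$, such that
\begin{equation}\label{KLT}
\lambda_1(-\Delta_{\mathbf A}-\phi)\ge-\,\lambda(\mu)
\quad\mbox{whenever}\quad\tn\phi_q=\mu\,.
\end{equation}
For each $\mu>0$, equality holds for some potential. Assume now that
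$a\in[0,1/2]$. If $0<\mu\le\mu_\star$, then $\lambda(\mu)=h^{-1}(\mu)$ and the
optimal potential is, up to the scalings $\phi\mapsto\tau^2\phi(\tau\,\cdot)$,
\[
\phi(x)=\frac{2\,p\,\big(\lambda(\mu)+a^2\big)}{|x|^2}\,
\big(|x|^\alpha+|x|^{-\alpha}\big)^{-2}\,,\qquad
\alpha=\frac{p-2}2\,\sqrt{\lambda(\mu)+a^2}\,.
\]
If $\mu>\mu_\bullet$, no optimal potential is radial.
\end{theorem}

The first factor in the expression of $\phi$ is not displayed in Theorem~1 of
the arXiv version of~\cite{BDELL}. It is dictated, there as here, by the
equality case in H\"older's inequality. Theorem~\ref{Thm:KLT} is the dual form
of the following result.

\begin{theorem}[Magnetic Hardy-Sobolev inequality]\label{Thm:HS}
Let $a\in[0,1/2]$ and $p>2$. The best constant $\lambda\mapsto\mu(\lambda)$
in~\eqref{HS} is a concave increasing bijection from $(-a^2,\infty)$ onto
$(0,\infty)$, and it is achieved for every $\lambda>-a^2$. If
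$-a^2<\lambda\le\lambda_\star$, then $\mu(\lambda)=h(\lambda)$ and the optimal
function is, up to dilations and constant factors,
\[
\psi(x)=\big(|x|^\alpha+|x|^{-\alpha}\big)^{-\frac2{p-2}}\,,\qquad
\alpha=\frac{p-2}2\,\sqrt{\lambda+a^2}\,.
\]
If $\lambda>\lambda_\bullet$, then $\mu(\lambda)<h(\lambda)$ and no optimal
function is radial, or even has a radial modulus.
\end{theorem}

These results are those of~\cite{BDELL}. What is new is the proof of symmetry,
that is, Lemma~\ref{Lem:Circle} and the proof of Lemma~\ref{Lem:Cylinder}, which
together take the place of~\cite{DEL16}. We have not found
Lemma~\ref{Lem:Circle} in the literature. For symmetry breaking and duality we
follow~\cite{BDELL}, with shorter computations. Besides Fourier series and
elementary facts on Sobolev spaces and ordinary differential equations, we only
use the Sobolev and Rellich embeddings and the Brezis-Lieb lemma. The latter
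serves only for the existence of optimal functions, which plays no role in the
proof of symmetry. The three lemmas are in Section~\ref{Sec:Prelim}, the
theorems are proved in Section~\ref{Sec:Proofs}, and the explicit constants are
computed in Appendix~\ref{App}.

\section{Preliminary results}\label{Sec:Prelim}

\subsection{Gauge transformations and cylindrical variables}\label{Sec:Gauge}

In polar coordinates we have
$|\nA\psi|^2=|\psi_r|^2+r^{-2}\,|\psi_\theta-i\,a\,\psi|^2$. The maps
$\psi\mapsto e^{ik\theta}\psi$, $k\in\Z$, and $\psi\mapsto\overline\psi$
preserve $|\psi|$ and change $a$ into $a+k$ and $-a$. From now on we can
therefore assume that $a\in[0,1/2]$. For $\lambda>-a^2$ we write
\[
m=\frac p2>1\,,\qquad\kappa=\lambda+a^2>0\,,\qquad
\alpha=(m-1)\,\sqrt\kappa\,,\qquad\nu=(m^2-1)\,\kappa\,,
\]
so that $\lambda\le\lambda_\star$ means $\nu\le1-4\,a^2$.

The variable $s=-\log r$ identifies $\mathcal H$ with $\mathrm H^1(\Cyl)$, where
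$\Cyl=\R\times\Sc$. We denote by $\|\cdot\|_\gamma$ the norm of
$\mathrm L^\gamma(\Cyl,ds\,d\sigma)$ and recall that $\mathrm H^1(\Cyl)$ embeds
in this space for $2\le\gamma<\infty$. Inequality~\eqref{HS} becomes
\begin{equation}\label{HScyl}
\E_\lambda[\psi]:=\iC{\big(|\psi_s|^2+|\psi_\theta-i\,a\,\psi|^2
+\lambda\,|\psi|^2\big)}\ge\mathsf K(\lambda)\,\|\psi\|_p^2\,,
\end{equation}
with $\mathsf K(\lambda)=(2\pi)^{\frac2p-1}\mu(\lambda)$.

Up to a constant factor, the radial function of Theorem~\ref{Thm:HS} is
$w(s):=\big(\cosh(\alpha\,s)\big)^{-1/(m-1)}$. It satisfies
\begin{equation}\label{ODE}
w'^2=\kappa\,(w^2-w^{2m})\,,\qquad w''=\kappa\,(w-m\,w^{2m-1})\,.
\end{equation}
Let $\mathsf I:=\is{w^{2m}}$. By integrating
$w'^2-w\,w''=(m-1)\,\kappa\,w^{2m}$ and then using the first equation
in~\eqref{ODE}, we find
\begin{equation}\label{Integrals}
2\is{w'^2}=(m-1)\,\kappa\,\mathsf I\,,\qquad
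\E_\lambda[w]=\is{(w'^2+\kappa\,w^2)}=m\,\kappa\,\mathsf I\,.
\end{equation}
Hence
\begin{equation}\label{Kstar}
\mathsf K(\lambda)\le\mathsf K^\star:=\frac{\E_\lambda[w]}{\|w\|_p^2}
=m\,\kappa\,\mathsf I^{1-\frac1m}=(2\pi)^{\frac2p-1}\,h(\lambda)\,,
\end{equation}
where the last equality is checked in Appendix~\ref{App:h}.

\subsection{Magnetic kinetic energy on a circle}

By expanding $\psi\in\mathrm H^1(\Sc)$ in a Fourier series, we get
\begin{equation}\label{Hardy}
\iS{|\psi'-i\,a\,\psi|^2}=\sum_{k\in\Z}(k-a)^2\,|\widehat\psi_k|^2
\ge a^2\iS{|\psi|^2}\,.
\end{equation}
If $a<1/2$, equality holds only for constants. The case $a=1/2$, applied to
$e^{i\theta/2}\chi$, reads
\begin{equation}\label{Anti}
\int_0^{2\pi}|\chi|^2\,d\sigma\le4\int_0^{2\pi}|\chi'|^2\,d\sigma
\quad\mbox{if}\quad\chi\in\mathrm H^1(0,2\pi)\,,\quad\chi(2\pi)=-\,\chi(0)\,.
\end{equation}
The next estimate is Lemma~2 of~\cite{BDELL}, where it is deduced
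from~\cite{EHL}. Here we obtain it from~\eqref{Anti} by rescaling the phase.

\begin{lemma}\label{Lem:Kinetic}
Let $a\in[0,1/2]$, $\psi\in\mathrm H^1(\Sc)$ and $u=|\psi|$. Then
\[
\iS{|\psi'-i\,a\,\psi|^2}\ge(1-4\,a^2)\iS{u'^2}+a^2\iS{u^2}\,.
\]
\end{lemma}

\begin{proof}
Since $u=|e^{-ia\theta}\psi|$, the quantity
$D:=\iS{\big(|\psi'-i\,a\,\psi|^2-u'^2\big)}$ is nonnegative. We have to prove
that $D\ge a^2\iS{(u^2-4\,u'^2)}$, and may assume that $a>0$.

If $\psi$ vanishes somewhere, say at $\theta=0$, then~\eqref{Anti} applies to
$\chi=u$ and the right-hand side is nonpositive. Otherwise we write
$\psi=u\,e^{i(a\theta+T)}$ with a real function $T\in\mathrm H^1(0,2\pi)$. Then
$D=\iS{u^2\,T'^2}$ and $T(2\pi)-T(0)=2\pi\,b$ with $b\in\Z-a$, so that
$|b|\ge a$. Inequality~\eqref{Anti} applied to $\chi=u\,e^{iT/(2b)}$ gives
$\iS{(u^2-4\,u'^2)}\le D/b^2\le D/a^2$.
\end{proof}

\subsection{An interpolation inequality on the circle}

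Wirtinger's inequality states that $\iS{g^2}\le\iS{g'^2}$ if $g\in C^1(\Sc)$ has
zero average. Let $\omega$ be a positive continuous function on $\Sc$. In the
angular variable $\xi$ defined by $d\xi=\omega\,d\theta/\iS\omega$, the same
inequality reads
\begin{equation}\label{Wirtinger}
\iS{\omega\,g^2}\le\left(\iS\omega\right)^2\iS{\frac{g'^2}\omega}
\quad\mbox{if}\quad\iS{\omega\,g}=0\,.
\end{equation}

\begin{lemma}\label{Lem:Circle}
Let $m>1$. For any nonnegative $f\in\mathrm H^1(\Sc)$,
\begin{equation}\label{Circle}
\iS{f^{2m}}\le\left(\iS{f^{m+1}}\right)^{2\,\frac{m-1}{m+1}}
\iS{\big(f^2+(m^2-1)\,f'^2\big)}\,,
\end{equation}
with equality if and only if $f$ is constant.
\end{lemma}

We prove this by testing an ordinary differential equation with a suitable
multiplier. This technique goes back to~\cite{GS,BVV}. Its combination with the
Poincar\'e inequality on the circle is also used in~\cite{DEL16}.

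\begin{proof}
By homogeneity, it is enough to prove that
\[
\mathcal J[f]:=\iS{\big((m^2-1)\,f'^2+f^2-|f|^{2m}\big)}
\]
has a minimum on the set of real functions $f\in\mathrm H^1(\Sc)$ with
$\iS{|f|^{m+1}}=1$, and that $f\equiv1$ is the only nonnegative minimizer.
Indeed, $\mathcal J[|f|]=\mathcal J[f]$ and $\mathcal J[1]=0$.

On this set, $|f|$ takes the value $1$. Integrating the derivative of
$|f|^{(m+3)/2}$ and using the Cauchy-Schwarz inequality, we get
$\max|f|^{(m+3)/2}\le1+(m+3)\,\pi\,\|f'\|_{\mathrm L^2(d\sigma)}$. Thus
\[
\iS{|f|^{2m}}\le\max|f|^{m-1}
\le\big(1+(m+3)\,\pi\,\|f'\|_{\mathrm L^2(d\sigma)}\big)^{2\,\frac{m-1}{m+3}}\,.
\]
The last exponent is less than $2$. A minimizing sequence is therefore bounded
in $\mathrm H^1(\Sc)$, a subsequence converges weakly and uniformly, and its
limit is a minimizer.

Let $f\ge0$ be any minimizer. For some Lagrange multiplier $\ell$, it solves
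\begin{equation}\label{EL}
(m^2-1)\,f''=f-m\,f^{2m-1}+\ell\,f^m\,.
\end{equation}
Hence $f$ is of class $C^2$. It is positive, because $f'$ would vanish at a zero
of $f$ and uniqueness in the Cauchy problem would give $f\equiv0$. Let
\[
P:=\iS{f^{1-m}\,f''^2}\,,\qquad Q:=\iS{f^{-1-m}\,f'^4}\,.
\]
An integration by parts shows that $\iS{f^{-m}\,f'^2\,f''}=\frac m3\,Q$. We
multiply~\eqref{EL} by $f^{-m}\,(f\,f')'$ and integrate. The term with $\ell$
disappears. After integrating by parts on the right-hand side and dividing by
$m-1$, we are left with
\begin{equation}\label{Identity}
(m+1)\left(P+\frac m3\,Q\right)=\iS{f^{1-m}\,f'^2}+m\iS{f^{m-1}\,f'^2}\,.
\end{equation}
Each of the two integrals on the right is at most $P$. For the first one,
\eqref{Wirtinger} with $\omega=1$ and $g=f^{(1-m)/2}\,f'$ gives
\[
\iS{f^{1-m}\,f'^2}\le\iS{f^{1-m}\left(f''-\frac{m-1}2\,\frac{f'^2}f\right)^2}
=P-\frac{(m-1)\,(m+3)}{12}\,Q\le P\,.
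\]
For the second one, \eqref{Wirtinger} with $\omega=f^{m-1}$ and $g=f'$ gives
\[
\iS{f^{m-1}\,f'^2}\le\left(\iS{f^{m-1}}\right)^2P\le P\,,
\]
by H\"older's inequality and the constraint. In both cases $\omega\,g$ has zero
average, as the derivative of a function of $f$. Now~\eqref{Identity} implies
that $Q=0$, that is, $f\equiv1$.
\end{proof}

\subsection{The non-magnetic Hardy-Sobolev inequality}

The next lemma is the sharp two-dimensional Caffarelli-Kohn-Nirenberg inequality
of~\cite{DEL16}, written at the threshold of~\cite{FS}. In the proof we keep the
Jacobian $\rho=dt/ds$ of the introduction as a weight instead of changing
variables. The pairing of the exponents $m+1$ and $2\,m$ through the
Cauchy-Schwarz inequality is borrowed from the transport proof of Sobolev's
inequality in~\cite{CNV}. The last part is the one-dimensional argument of
B.~Sz.-Nagy~\cite{Nagy}.

\begin{lemma}\label{Lem:Cylinder}
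Let $p=2\,m>2$, $\kappa>0$ and $\nu=(m^2-1)\,\kappa$. For any nonnegative
$u\in\mathrm H^1(\Cyl)$,
\[
\mathcal F[u]:=\iC{\big(u_s^2+\nu\,u_\theta^2+\kappa\,u^2\big)}
\ge\mathsf K^\star\,\|u\|_p^2\,,
\]
with equality if and only if $u$ is a multiple of a translate of $w$.
\end{lemma}

\begin{proof}
Assume that $u\not\equiv0$ and let
$v(s):=\big(\iS{u(s,\theta)^{m+1}}\big)^{1/(m+1)}$. Since
$u\in\mathrm L^{m+1}\cap\mathrm L^{2m}(\Cyl)$, we have
$u^{m+1}\in\mathrm W^{1,1}(\Cyl)$ and thus $v^{m+1}\in\mathrm W^{1,1}(\R)$. In
particular $v$ is continuous and tends to $0$ at infinity. After a translation
and a multiplication by a constant, we have $\max v=v(0)=1$.

On the open set $\{v>0\}$, the function $v$ is locally absolutely continuous and
$v^m\,v'=\iS{u^m\,u_s}$. On this set we define $\rho:=v^{-2m}\iS{u^{2m}}$, which
is positive and finite almost everywhere. The Cauchy-Schwarz inequality and
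Lemma~\ref{Lem:Circle} give respectively
\begin{equation}\label{Key}
\iS{u_s^2}\ge\frac{v'^2}\rho\qquad\mbox{and}\qquad
\iS{\big(\nu\,u_\theta^2+\kappa\,u^2\big)}\ge\kappa\,\rho\,v^2\,.
\end{equation}
Outside of $\{v>0\}\times\Sc$, $u$ vanishes almost everywhere. Since $v\le1$, we
obtain
\begin{align*}
\mathcal F[u]-\kappa\,\|u\|_p^p
&\ge\int_{\{v>0\}}\left(\frac{v'^2}\rho+\rho\,\kappa\,(v^2-v^{2m})\right)ds\\
&\ge2\int_{\{v>0\}}|v'|\,\sqrt{\kappa\,(v^2-v^{2m})}\,ds
\ge4\int_0^1\sqrt{\kappa\,(y^2-y^{2m})}\,dy\,,
\end{align*}
because $v$ goes from $1$ to $0$ on each side of the origin. By the substitution
$y=w(s)$, \eqref{ODE} and~\eqref{Integrals}, the last expression is equal to
$2\is{w'^2}=(m-1)\,\kappa\,\mathsf I$. The inequality of arithmetic and
geometric means now yields
\begin{equation}\label{AMGM}
\mathcal F[u]\ge\kappa\,\big(\|u\|_p^{2m}+(m-1)\,\mathsf I\big)
\ge m\,\kappa\,\mathsf I^{1-\frac1m}\,\|u\|_p^2=\mathsf K^\star\,\|u\|_p^2\,.
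\end{equation}

Equality holds for $w$ by~\eqref{Kstar}. Conversely, if equality holds, then $u$
does not depend on $\theta$ by the equality case of Lemma~\ref{Lem:Circle}, so
that $u=v$, and $\|u\|_p^p=\mathsf I$ by~\eqref{AMGM}. As a minimizer of
$\mathcal F[u]/\|u\|_p^2$, the function $v$ then solves
$-\,v''+\kappa\,v=m\,\kappa\,v^{2m-1}$, with $v(0)=1$ and $v'(0)=0$.
By~\eqref{ODE}, $v=w$.
\end{proof}

\section{Proofs}\label{Sec:Proofs}

\subsection{The magnetic interpolation inequality}

The proof of Theorem~\ref{Thm:HS} is carried out on~\eqref{HScyl}, in three
steps.

\medskip\noindent\emph{Step 1 -- General properties of the best constant}.
By~\eqref{Hardy} we have $\E_\lambda[\psi]\ge\kappa\,\|\psi\|_2^2$. It follows
that $\E_\lambda^{1/2}$ is an equivalent Hilbert norm on $\mathrm H^1(\Cyl)$,
and $\mathsf K(\lambda)>0$ by Sobolev's embedding. Since $\E_\lambda[\psi]$ is
affine and nondecreasing in $\lambda$, the function $\mathsf K$ is concave and
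nondecreasing. By~\eqref{Kstar}, it tends to $0$ as $\lambda\to-a^2$. For
$\lambda\ge1$, we have $\E_\lambda[\psi]\ge\lambda\,\|\psi\|_2^2$ and
$\E_\lambda[\psi]\ge\E_1[\psi]\ge C\,\|\psi\|_{2p}^2$, so that
$\mathsf K(\lambda)\ge C'\,\lambda^{1/(p-1)}$ by H\"older's inequality, with
positive constants $C$ and $C'$ independent of $\lambda$. Being concave and
unbounded, $\mathsf K$ is therefore an increasing bijection from $(-a^2,\infty)$
onto $(0,\infty)$.

The existence of an optimal function is standard, see for instance~\cite{CW},
and we recall the argument. Let $(\psi_n)$ be a minimizing sequence with
$\|\psi_n\|_p=1$. Summing Sobolev's inequalities on the sets
$\Cyl_k=(k,k+1)\times\Sc$, $k\in\Z$, we get
\[
1\le C\,\sup_{k\in\Z}\|\psi_n\|_{\mathrm L^p(\Cyl_k)}^{p-2}\,
\|\psi_n\|_{\mathrm H^1(\Cyl)}^2\,.
\]
By Rellich's theorem, after translations in $s$, a subsequence converges weakly
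in $\mathrm H^1(\Cyl)$ and almost everywhere to some $\psi$ with
$\tau:=\|\psi\|_p^p\in(0,1]$. The Brezis-Lieb lemma~\cite{BL} states that
$\|\psi_n\|_p^p-\|\psi_n-\psi\|_p^p\to\|\psi\|_p^p$ for any bounded sequence in
$\mathrm L^p$ which converges almost everywhere to $\psi$. Hence
\[
\mathsf K(\lambda)=\E_\lambda[\psi]+\lim_{n\to\infty}\E_\lambda[\psi_n-\psi]
\ge\mathsf K(\lambda)\,\big(\tau^{2/p}+(1-\tau)^{2/p}\big)\,.
\]
This forces $\tau=1$, and $\psi$ is optimal.

\medskip\noindent\emph{Step 2 -- Symmetry}.
Let $\psi\in\mathrm H^1(\Cyl)$ and $u=|\psi|$. From $|\psi_s|\ge|u_s|$ and
Lemmas~\ref{Lem:Kinetic} and~\ref{Lem:Cylinder}, we deduce that, for every
$\lambda>-a^2$,
\begin{equation}\label{Chain}
\E_\lambda[\psi]\ge\iC{\big(u_s^2+(1-4\,a^2)\,u_\theta^2+\kappa\,u^2\big)}
\ge\mathsf K^\star\,\|\psi\|_p^2+(1-4\,a^2-\nu)\,\|u_\theta\|_2^2\,.
\end{equation}
If $\lambda\le\lambda_\star$, the last term is nonnegative. By~\eqref{Kstar}, we
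conclude that $\mathsf K(\lambda)=\mathsf K^\star$, that is,
$\mu(\lambda)=h(\lambda)$, and that $w$ is optimal.

If $\psi$ is any optimal function in this range, then $u$ is a positive multiple
of a translate of $w$, by Lemma~\ref{Lem:Cylinder}. Equality in the first
inequality of~\eqref{Chain} then means that $|\psi_s|=|u_s|$ and
that~\eqref{Hardy} is an equality on almost every circle. As
$4\,a^2\le1-\nu<1$, the second condition shows that $\psi$ depends only on $s$.
The first one shows that its phase is constant.

\medskip\noindent\emph{Step 3 -- Symmetry breaking}.
By~\eqref{Chain}, any function with a radial modulus satisfies
$\E_\lambda[\psi]\ge\mathsf K^\star\,\|\psi\|_p^2$, whatever $\lambda$ is. It is
thus enough to prove that $\mathsf K(\lambda)<\mathsf K^\star$ if
$\lambda>\lambda_\bullet$. We use the direction of instability found
in~\cite{BDELL}, written additively as in~\cite{DFW}:
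\[
\psi_\varepsilon=w+\varepsilon\,\eta\,,\qquad
\eta=w^m\,(\cos\theta+i\,\zeta\,\sin\theta)\,,\qquad\zeta\in\R\,.
\]
Let $\mathsf L:=\is{w^{4m-2}}$. By~\eqref{ODE}, we have
$\is{|(w^m)'|^2}=m^2\,\kappa\,(\mathsf I-\mathsf L)$ and
\[
0=\is{(w^{2m-1}\,w')'}
=\kappa\,\big(2\,m\,\mathsf I-(3\,m-1)\,\mathsf L\big)\,.
\]
Since $w$ and $\eta$ have no Fourier mode in common,
\[
\E_\lambda[\psi_\varepsilon]=m\,\kappa\,\mathsf I+\frac{\varepsilon^2}2\,
\Big[(1+\zeta^2)\,\big(m^2\,\kappa\,(\mathsf I-\mathsf L)
+(1+\kappa)\,\mathsf I\big)-4\,a\,\zeta\,\mathsf I\Big]\,.
\]
Since $\eta/w$ is bounded, we can take $z=\varepsilon\,\eta/w$ in the expansion
\[
|1+z|^p=1+p\,\mathrm{Re}\,z
+m\,\big((2\,m-1)\,(\mathrm{Re}\,z)^2+(\mathrm{Im}\,z)^2\big)+O(|z|^3)
\]
and integrate against $w^p$. This gives
\[
\mathsf K^\star\,\|\psi_\varepsilon\|_p^2=m\,\kappa\,\mathsf I
+\frac{\varepsilon^2}2\,m\,\kappa\,(2\,m-1+\zeta^2)\,\mathsf L
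+O(\varepsilon^3)\,.
\]
We subtract and use $\mathsf L=2\,m\,\mathsf I/(3\,m-1)$ to obtain
\[
\E_\lambda[\psi_\varepsilon]-\mathsf K^\star\,\|\psi_\varepsilon\|_p^2
=\frac{\varepsilon^2\,\mathsf I}2\,
\Big[1-\nu-4\,a\,\zeta+(1+c\,\nu)\,\zeta^2\Big]+O(\varepsilon^3)\,,\qquad
c:=\frac{(m-1)^2}{(m+1)\,(3\,m-1)}\,.
\]
With $\zeta=2\,a/(1+c\,\nu)$, the bracket is negative if and only if
\begin{equation}\label{Breaking}
(1-\nu)\,(1+c\,\nu)<4\,a^2\,.
\end{equation}
This quadratic inequality is equivalent to $\lambda>\lambda_\bullet$: see
Appendix~\ref{App:bullet}. The proof of Theorem~\ref{Thm:HS} is complete.\qed

\begin{remark}
Symmetry holds if $1-\nu\ge4\,a^2$ and fails under
condition~\eqref{Breaking}. The gap between $\lambda_\star$ and
$\lambda_\bullet$ is therefore entirely due to the factor $1+c\,\nu$, where
$\nu\le1$ in the gap and $0<c<1/3$. For $p=4$ one has $c=1/15$, which accounts
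for the very thin gap observed in~\cite{BDELL}. We make no claim inside the gap,
for which numerical results can be found in~\cite{DFW}. Notice also that our
argument deals with optimal functions only, whereas the method of~\cite{DEL16}
applies to positive critical points of the non-magnetic problem.
\end{remark}

\subsection{Spectral estimates}

We now prove Theorem~\ref{Thm:KLT}. By Section~\ref{Sec:Gauge}, we may take
$a\in[0,1/2]$. Let $\mu\mapsto\lambda(\mu)$ be the inverse of
$\lambda\mapsto\mu(\lambda)$, extended by $\lambda(0)=-a^2$. By
Theorem~\ref{Thm:HS}, it is continuous, convex and increasing. For $\mu=0$,
\eqref{KLT} follows from~\eqref{Hardy}.

Let $\mu=\tn\phi_q>0$, $\lambda=\lambda(\mu)$ and $V=|x|^2\,\phi$, seen as a
function on $\Cyl$. Since $1/q+2/p=1$, we have $\|V\|_q=\mathsf K(\lambda)$, and
H\"older's inequality gives
\begin{equation}\label{Holder}
\iC{V\,|\psi|^2}\le\mathsf K(\lambda)\,\|\psi\|_p^2\le\E_\lambda[\psi]
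\quad\forall\,\psi\in\mathrm H^1(\Cyl)\,.
\end{equation}
This is~\eqref{KLT}. Both inequalities in~\eqref{Holder} are equalities for some
$\psi\neq0$ if and only if
\begin{equation}\label{OptV}
V=\mathsf K(\lambda)\,\|\psi\|_p^{2-p}\,|\psi|^{p-2}\quad
\mbox{and $\psi$ is optimal in~\eqref{HScyl}}\,.
\end{equation}
Such potentials exist by Theorem~\ref{Thm:HS}, and they are optimal.

There are no others. Indeed, if equality holds in~\eqref{KLT}, then the supremum
of $\iC{V\,|\psi|^2}$ over $\{\E_\lambda[\psi]\le1\}$ is equal to $1$, because
$\E_\lambda[\psi]\ge\kappa\,\|\psi\|_2^2$. This supremum is achieved: if
$\psi_n\rightharpoonup\psi$ in $\mathrm H^1(\Cyl)$, then
$|\psi_n|^2\rightharpoonup|\psi|^2$ in $\mathrm L^{p/2}(\Cyl)$ by the Sobolev
and Rellich embeddings. A maximizer gives equality in~\eqref{Holder}, so
that~\eqref{OptV} holds.

If $\mu\le\mu_\star$, then $\lambda=h^{-1}(\mu)\le\lambda_\star$. By
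Theorem~\ref{Thm:HS} and~\eqref{OptV}, up to a translation in $s$,
\[
V=m\,\kappa\,w^{p-2}=2\,p\,\kappa\,\big(|x|^\alpha+|x|^{-\alpha}\big)^{-2}\,.
\]
If $\mu>\mu_\bullet$, then $h(\lambda)\ge\mu>h(\lambda_\bullet)$
by~\eqref{Kstar}, so that $\lambda>\lambda_\bullet$. In this case $|\psi|$
in~\eqref{OptV} is not radial, and neither is $\phi$.\qed

\appendix
\section{Appendix}\label{App}

\subsection{The optimal constant for radial functions}\label{App:h}

With $q=p/(p-2)$ we have $w^p=\cosh(\alpha\,s)^{-2q}$, and the change of
variable $y=\tanh(\alpha\,s)$ gives
\[
\mathsf I=\frac1\alpha\int_{-1}^1(1-y^2)^{q-1}\,dy
=\frac{2\,\sqrt\pi\;\Gamma(q)}{(p-2)\,\sqrt\kappa\;\Gamma(q+\frac12)}\,.
\]
Therefore $(2\pi)^{1-2/p}\,\frac p2\,\kappa\,\mathsf I^{1-2/p}$ is the function
$h(\lambda)$ of~\eqref{h}, as claimed in~\eqref{Kstar}.

\subsection{Computation of \texorpdfstring{$\lambda_\bullet$}{the symmetry
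breaking threshold}}\label{App:bullet}

Since $0<c<1$, the function $G(\nu)=(1-\nu)\,(1+c\,\nu)$ decreases from $1$ to
$-\infty$ on $[0,\infty)$. Hence~\eqref{Breaking} holds if and only if
\[
\nu>\nu_\bullet:=\frac{\sqrt{(1+c)^2-16\,a^2\,c}-(1-c)}{2\,c}\,.
\]
With $N=(p+2)\,(3\,p-2)$, we have $c=(p-2)^2/N$, $1+c=4\,p^2/N$ and
$1-c=2\,(p^2+4\,p-4)/N$, so that
\[
\nu_\bullet=\frac{2\,\sqrt{p^4-a^2\,(p-2)^2\,N}-(p^2+4\,p-4)}{(p-2)^2}\,.
\]
The corresponding value $4\,\nu_\bullet/(p^2-4)-a^2$ of $\lambda$
is~\eqref{lbullet}. If $0<a<1/2$, then
$G(1-4\,a^2)=4\,a^2\,\big(1+c\,(1-4\,a^2)\big)>4\,a^2$, which proves that
$\lambda_\star<\lambda_\bullet$. If $a=1/2$, then $\nu_\bullet=0$ and
$\lambda_\star=\lambda_\bullet=-1/4$: symmetry is broken for every admissible
$\lambda$.

\begin{thebibliography}{99}\small

\bibitem{BVV}
{\sc M.-F. Bidaut-V\'eron and L.~V\'eron}, {\em Nonlinear elliptic equations on
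compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math.,
106 (1991), pp.~489--539.

\bibitem{BDELL}
{\sc D.~Bonheure, J.~Dolbeault, M.~J. Esteban, A.~Laptev, and M.~Loss}, {\em
Symmetry results in two-dimensional inequalities for Aharonov-Bohm magnetic
fields}, Comm. Math. Phys., 375 (2020), pp.~2071--2087. arXiv:1902.01065.

\bibitem{BL}
{\sc H.~Brezis and E.~H. Lieb}, {\em A relation between pointwise convergence of
functions and convergence of functionals}, Proc. Amer. Math. Soc., 88 (1983),
pp.~486--490.

\bibitem{CW}
{\sc F.~Catrina and Z.-Q. Wang}, {\em On the Caffarelli-Kohn-Nirenberg
inequalities: sharp constants, existence (and nonexistence), and symmetry of
extremal functions}, Comm. Pure Appl. Math., 54 (2001), pp.~229--258.

\bibitem{CP}
{\sc G.~Ciraolo and C.~C. Polvara}, {\em On the classification of extremals of
Caffarelli-Kohn-Nirenberg inequalities}, arXiv:2410.09478 (2024).

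\bibitem{CNV}
{\sc D.~Cordero-Erausquin, B.~Nazaret, and C.~Villani}, {\em A
mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg
inequalities}, Adv. Math., 182 (2004), pp.~307--332.

\bibitem{Rings}
{\sc J.~Dolbeault, M.~J. Esteban, A.~Laptev, and M.~Loss}, {\em Magnetic rings},
J. Math. Phys., 59 (2018), 051504.

\bibitem{DEL12}
{\sc J.~Dolbeault, M.~J. Esteban, and M.~Loss}, {\em Symmetry of extremals of
functional inequalities via spectral estimates for linear operators}, J. Math.
Phys., 53 (2012), 095204.

\bibitem{DEL16}
{\sc J.~Dolbeault, M.~J. Esteban, and M.~Loss}, {\em Rigidity versus symmetry
breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math.,
206 (2016), pp.~397--440.

\bibitem{DFW}
{\sc J.~Dolbeault, R.~L. Frank, and J.~Weixler}, {\em Symmetry and symmetry
breaking in interpolation inequalities for two-dimensional spinors --
Preliminary results}, arXiv:2506.08318 (2025).

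\bibitem{EHL}
{\sc P.~Exner, E.~M. Harrell, and M.~Loss}, {\em Optimal eigenvalues for some
Laplacians and Schr\"odinger operators depending on curvature}, in Mathematical
results in quantum mechanics (Prague, 1998), Oper. Theory Adv. Appl., 108,
Birkh\"auser, Basel, 1999, pp.~47--58.

\bibitem{FLZ}
{\sc S.~Fan, G.-D. Li, and J.~Zhang}, {\em Symmetry and symmetry breaking for
the general-$p$ Caffarelli-Kohn-Nirenberg inequality}, arXiv:2611.38792 (2026).

\bibitem{FS}
{\sc V.~Felli and M.~Schneider}, {\em Perturbation results of critical elliptic
equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations, 191
(2003), pp.~121--142.

\bibitem{GS}
{\sc B.~Gidas and J.~Spruck}, {\em Global and local behavior of positive
solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math., 34 (1981),
pp.~525--598.

\bibitem{LW}
{\sc A.~Laptev and T.~Weidl}, {\em Hardy inequalities for magnetic Dirichlet
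forms}, in Mathematical results in quantum mechanics (Prague, 1998), Oper.
Theory Adv. Appl., 108, Birkh\"auser, Basel, 1999, pp.~299--305.

\bibitem{McG}
{\sc I.~McGillivray}, {\em Some isoperimetric inequalities in the plane with
radial power weights}, arXiv:2104.01961 (2021).

\bibitem{Nagy}
{\sc B.~Sz.-Nagy}, {\em \"Uber Integralungleichungen zwischen einer Funktion und
ihrer Ableitung}, Acta Sci. Math. (Szeged), 10 (1941), pp.~64--74.

\end{thebibliography}
\end{document}
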